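\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\agr}{agree}

\title{On analyzing the derandomized line-point test without Hensel lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harsha, Kopparty, Kumar, Saptharishi and Sudan recently showed that the bivariate line-point test stays sound in the high-error regime when its lines are confined to a few directions. Suppose $f\colon\F_q^2\to\F_q$ has average agreement $\eps$ with degree-$k$ polynomials on the lines in $\mathrm{poly}(1/\eps)$ directions, and $q\ge k^2\,\mathrm{poly}(1/\eps)$. Then $f$ has agreement $\mathrm{poly}(\eps)$ with a bivariate polynomial of degree $2k$.

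We give a short proof of this theorem. Its algebraic ingredients are two dimension counts, one resultant and Lagrange interpolation. It uses no derivatives or power series, and it is the same in every characteristic. The new step is a dichotomy for low-degree roots of an irreducible trivariate polynomial on parallel lines: a low-degree polynomial on a crossing line agrees either with few of them or with nearly all of them. The proof also shows that $2/\eps$ directions suffice.
\end{abstract}

\section{Introduction}

This paper gives a simpler analysis of the derandomized line-point test in the high-error regime. We begin with the test and what is known about it.

Let $\F$ be a field of size $q$, and write $\calP_{k,n}$ for the $n$-variate polynomials over $\F$ of total degree at most $k$. For a function $f$ and a family $\mathcal F$, let $\agr(f,\mathcal F)$ be the largest fraction of the domain on which $f$ coincides with one member of $\mathcal F$. The line-point test~\cite{RS96} examines $f$ on a random line $\ell$. A \emph{high-error} analysis derives global agreement with a low-degree polynomial from the assumption $\mathbb E_\ell[\agr(f|_\ell,\calP_{k,1})]\ge\eps$, where $\eps$ may be small. Arora and Sudan~\cite{AS03} gave the first such analysis. Harsha, Kumar, Saptharishi and Sudan~\cite{HKSS24} reduced the field size to linear in $k$, and Kominers, Thaler and Zheng~\cite{KTZ26} improved the dependence on $\eps$.

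\paragraph{Tests with few directions.}
Short PCPs call for tests that use only a small family of lines. In the plane, two directions are enough when $\eps$ is close to $1$, by a theorem of Polishchuk and Spielman~\cite{PS94}. For small $\eps$, Moshkovitz and Raz~\cite{MR08} derandomized the plane-point test. The bivariate line-point test was derandomized only recently, by Harsha, Kopparty, Kumar, Saptharishi and Sudan~\cite{HKKSS26}.

Their proof is the only earlier one we know. It interpolates a trivariate polynomial through a random sample of lines, and makes a root simple by removing repeated factors and inseparability. It then lifts this root from an anchor line by Newton iteration, controlling degrees with a formula of Furstenberg. The resulting rational function is shown to be a polynomial by the Polishchuk--Spielman divisibility lemma, and in characteristic $p$ a final step extracts $p$th roots. Hensel lifting is also central to \cite{HKSS24,KTZ26}, which suggests the following question.
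\begin{quote}
\emph{Can the derandomized test be analyzed without lifting a root at all?}
\end{quote}

\subsection{Our results}

We answer this question by reproving the main theorem of \cite{HKKSS26}.

\begin{theorem}[{\cite[Theorem 1.2]{HKKSS26}}]\label{thm:main}
For some absolute constant $c\in\mathbb N$, the following is true. Let $0<\eps<1$, $q\ge k^2/\eps^c$ and $r\ge1/\eps^c$, and let $\calL$ consist of all lines of $\F^2$ in some $r$ distinct directions. Then every $f\colon\F^2\to\F$ with $\mathbb E_{\ell\in\calL}[\agr(f|_\ell,\calP_{k,1})]\ge\eps$ satisfies $\agr(f,\calP_{2k,2})\ge\eps^c$.\footnote{The endpoint $\eps=1$ must be left out because it permits $r=1$, where $f$ may be an arbitrary function of one coordinate. For $\eps=1$ and $r\ge2$ the conclusion follows from Lagrange interpolation.}
\end{theorem}

The argument yields the following explicit form.

\begin{theorem}[Explicit parameters]\label{thm:explicit}
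Let $0<\eps\le1$, $k\ge1$, $q\ge(10/\eps)^{14}k^2$ and $r\ge2/\eps$. With $\calL$ as above, every $f\colon\F^2\to\F$ satisfies
\[
\mathbb E_{\ell\in\calL}[\agr(f|_\ell,\calP_{k,1})]\ge\eps
\quad\Longrightarrow\quad
\agr(f,\calP_{2k,2})\ge(\eps/10)^6 .
\]
\end{theorem}

We make two comments on these statements.
\begin{itemize}
\item The number of directions in Theorem~\ref{thm:explicit} is optimal up to a factor of two, since $r>1/\eps$ is necessary \cite[Section 1.1]{HKKSS26}. In small characteristic the field size has to be quadratic in $k$ \cite[Theorem 1.1]{HKKSS26}. We have not optimized the other constants.
\item Theorem~\ref{thm:explicit} is proved from textbook algebra alone, and it gives Theorem~\ref{thm:main} at once for $\eps\le0.999$. As $\eps\to1$, powers of $\eps$ no longer absorb constant factors. This is the classical low-error regime, which \cite{HKKSS26} does not treat separately. There, and only there, we quote \cite{PS94}.
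\end{itemize}

\subsection*{Organization}
Section~\ref{sec:overview} explains the argument and the origin of its parts, and Section~\ref{sec:prelims} records three standard facts. The dichotomy is proved in Section~\ref{sec:dichotomy} and applied to two directions in Section~\ref{sec:two}. Both theorems are deduced in Section~\ref{sec:ldt}.

\subsection*{AI use}
The proof and the text were produced by an AI assistant (Claude).

\section{Overview of the proofs}\label{sec:overview}

\paragraph{Proof of Theorem~\ref{thm:explicit}:}
By averaging, two of the directions pass the test together on many points. Call the lines in these directions \emph{columns} and \emph{rows}. Interpolation gives an irreducible $Q(X,Y,Z)$ of degree $O_\eps(k)$ such that, on $\Omega_\eps(q)$ columns, the column's polynomial is a $Z$-root of $Q$. We then apply the following lemma to each row.

\begin{restatable}[Few or nearly all]{lemma}{dichotomy}\label{lem:dichotomy}
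Let $d,k\ge1$ be integers and $D=dk$. Let $Q\in\F[X,Y,Z]$ be irreducible, with $\deg_ZQ\ge1$ and $(1,1,k)$-degree at most $D$. For each $a$ in a set $A\subseteq\F$, let $g_a(Y)$ be a polynomial of degree at most $k$ with $Q(a,Y,g_a(Y))\equiv0$. Given $b\in\F$ and a polynomial $h(X)$ of degree at most $k$, put
\[
T=\{a\in A: g_a(b)=h(a)\}.
\]
Then $|T|\le6d^2D^2$ or $|A\setminus T|\le D$.
\end{restatable}

Many rows agree with $\Omega_\eps(q)\gg k^2$ of our columns. By the lemma, each such row agrees with all but $O_\eps(k)$ of them. Take $k+1$ of these rows and interpolate a bivariate polynomial through them. It matches all but $O_\eps(k^2)$ of our columns at $k+1$ points, and hence everywhere on those columns. This finishes the proof.

\paragraph{Proof of Lemma~\ref{lem:dichotomy}:}
Shift so that $b=0$ and $h=0$, and let $e=\deg_ZQ$. If $Z^e$ divides $Q(X,0,Z)$, then nearly every $g_a(0)$ is forced to be zero. Otherwise, consider the ring $\F(X)[Y,Z]/(Y^t,Z^t)$, which has dimension $t^2$ over $\F(X)$. The multiples of $Q$ form a subspace of dimension at least $t(t-e+1)$. The polynomials with $\deg_Y<t-D$ and $\deg_Z<e$ form a subspace of dimension $e(t-D)$. When $t>eD$, these subspaces share a non-zero element $R$.

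For $a\in T$, the polynomial $R(a,Y,g_a(Y))$ is divisible by $Y^t$ and has degree less than $t$, so it is zero. But $R$ is coprime to $Q$, so their resultant limits the number of such $a$. In the actual proof we count dimensions over $\F$, which also bounds $\deg_XR$.

\paragraph{Relation to earlier proofs:}
The trivariate polynomial $Q$ comes from \cite{AS03}. Fitting it to a few whole lines and propagating to other lines follows \cite{HKKSS26,KTZ26}, and passing to a popular irreducible factor is standard (see, e.g., \cite{BCIKS20}). Both the choice of two consistent directions and the configuration of parallel lines tied to one anchor line appear in \cite{HKKSS26}. Interpolating through $k+1$ rows goes back to the early axis-parallel tests~\cite{BFL91}.

Our contribution is Lemma~\ref{lem:dichotomy} with its direct proof, and the observation that it makes this last step work in the high-error regime. The proof is an auxiliary-polynomial argument in the spirit of Stepanov~\cite{Ste69}. Playing a polynomial of smaller $Z$-degree against an irreducible one is also familiar from Kaltofen's irreducibility criteria~\cite{Kal95}, where the linear system is built from a lifted root.

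\section{Notations and preliminaries}\label{sec:prelims}

\subsection{Notations}
\begin{itemize}
\item Column $a$ is the line $X=a$, and row $b$ is the line $Y=b$. We write $P\equiv0$ when $P$ is the zero polynomial.
\item The $(1,1,k)$-degree is the degree computed with weights $1,1,k$ on $X,Y,Z$. It is additive under products.
\end{itemize}

\subsection{Preliminaries}

\begin{lemma}[Averaging]\label{lem:avg}
Let $N,m>0$. If $q$ numbers in $[0,N]$ have sum at least $qN/m$, then at least $q/(2m)$ of them exceed $N/(2m)$.
\end{lemma}
\begin{proof}
The numbers that are at most $N/(2m)$ contribute at most $qN/(2m)$ in total. Each of the others contributes at most $N$.
\end{proof}

\begin{lemma}[Counting monomials]\label{lem:count}
For $k\ge1$, at least $D^3/(6k)$ monomials have $(1,1,k)$-degree at most $D$.
\end{lemma}
\begin{proof}
The unit cubes based at their exponent vectors cover the simplex $\{x,y,z\ge0:\ x+y+kz\le D\}$, which has volume $D^3/(6k)$.
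\end{proof}

\begin{lemma}[Common roots on columns]\label{lem:res}
Let $Q,R\in\F[X,Y,Z]$, where $Q$ is irreducible, $R$ is non-zero and $\deg_ZR<\deg_ZQ=e$. Then there are at most $e(\deg_XQ+\deg_XR)$ values $a\in\F$ for which some $g\in\F[Y]$ satisfies $Q(a,Y,g)\equiv R(a,Y,g)\equiv0$.
\end{lemma}
\begin{proof}
By Gauss's lemma, $Q$ is irreducible in $\F(X,Y)[Z]$, so it is coprime to $R$ there. Hence the resultant $\Delta=\mathrm{Res}_Z(Q,R)\in\F[X,Y]$ is non-zero. (If $\deg_ZR=0$, then $\Delta=R^e$.) The Sylvester determinant gives $\deg_X\Delta\le e(\deg_XQ+\deg_XR)$. Since $\Delta$ lies in the ideal $(Q,R)$ of $\F[X,Y,Z]$, each such $a$ has $\Delta(a,Y)\equiv0$, that is, $X-a$ divides $\Delta$.
\end{proof}

\section{A dichotomy for roots on parallel lines}\label{sec:dichotomy}

We recall the statement to be proved.

\dichotomy*

\begin{proof}
Replace $Q$ by $Q(X,Y+b,Z+h(X))$ and $g_a$ by $g_a(Y+b)-h(a)$. This preserves the hypotheses, so we may assume that $T=\{a\in A:g_a(0)=0\}$. Let $e=\deg_ZQ$, so that $1\le e\le d$. The polynomial $Q_0(X,Z)=Q(X,0,Z)$ is non-zero, because $Q$ is irreducible and involves $Z$.

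Suppose first that $Z^e$ divides $Q_0$. Then $Q_0=\alpha(X)Z^e$ with $\alpha$ non-zero of degree at most $D$. Every $a\in A$ satisfies $\alpha(a)g_a(0)^e=0$, and so $|A\setminus T|\le D$.

From now on, suppose that $Z^e$ does not divide $Q_0$. We bound $|T|$.

\paragraph{Constructing $R$:}
Set $t=2dD$ and $n=2tD$. Let $G(X,Y,Z)$ be a polynomial with undetermined coefficients and
\[
\deg_XG<n,\qquad \deg_YG<t,\qquad \deg_ZG\le t-e .
\]
Let $R$ be obtained from $QG$ by deleting every monomial divisible by $Y^t$ or by $Z^t$. Then $\deg_XR<n+D$. We require that
\begin{equation}\label{eq:small}
\deg_YR<t-D\qquad\text{and}\qquad\deg_ZR<e .
\end{equation}
This is a homogeneous linear system in the $nt(t-e+1)$ coefficients of $G$, with one equation for each forbidden monomial. The number of equations is
\[
(n+D)\bigl(t^2-e(t-D)\bigr)\;<\;nt(t-e)+neD+Dt^2\;\le\;nt(t-e+1),
\]
where the last step uses $eD\le t/2$ and $Dt=n/2$. So there is a non-zero solution $G$, which we fix.

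\paragraph{$R$ is non-zero:}
Let $Y^j$ be the lowest power of $Y$ occurring in $G$, and let $G_j(X,Z)$ be its coefficient. Then $j<t$, and the coefficient of $Y^j$ in $QG$ is $Q_0G_j$. The lowest power of $Z$ occurring in $Q_0G_j$ has exponent at most $(e-1)+(t-e)<t$. Hence some monomial of $QG$ survives in $R$.

\paragraph{$R$ vanishes on the columns in $T$:}
Let $a\in T$, so that $Y$ divides $g_a(Y)$. Substitute $X=a$ and $Z=g_a(Y)$. The product $QG$ becomes zero, and each deleted monomial becomes a multiple of $Y^t$. Thus $Y^t$ divides $R(a,Y,g_a(Y))$. By \eqref{eq:small}, this polynomial has degree less than $t-D+ek\le t$, so it is zero.

Lemma~\ref{lem:res} now gives $|T|\le e(n+2D)\le4d^2D^2+2dD\le6d^2D^2$.
\end{proof}

\section{Rows and columns in the high-error regime}\label{sec:two}

We next use the dichotomy to handle two directions.

\begin{theorem}\label{thm:two}
Let $k,m\ge1$ be integers and $q\ge10^9m^7k^2$. For $a,b\in\F$, let $g_a(Y)$ and $h_b(X)$ be polynomials of degree at most $k$. Suppose that $g_a(b)=h_b(a)$ for all $(a,b)$ in a set $S\subseteq\F^2$ of size at least $2q^2/m$. Then some $P(X,Y)$ of degree at most $k$ in each variable satisfies $P(a,b)=g_a(b)$ for at least $q^2/(200m^3)$ points $(a,b)\in S$.
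\end{theorem}

\begin{proof}
Set $d=25m$ and $D=dk$. The bound on $q$ gives
\begin{equation}\label{eq:q}
\frac{q}{200m^3}\ge6d^2D^2 ,
\end{equation}
and in particular $q\ge4mD$. Remove from $S$ all points in columns that hold fewer than $q/m$ points of $S$. At least $q^2/m$ points remain, and each column that still meets $S$ holds at least $q/m$ of them.

\paragraph{Interpolation:}
Let $B$ consist of the $2mD$ rows with the most points of $S$. We seek a non-zero $Q^*(X,Y,Z)$ of $(1,1,k)$-degree at most $D$ such that
\[
Q^*(X,b,h_b(X))\equiv0\qquad\text{for all }b\in B .
\]
This imposes $2mD(D+1)\le4mD^2<D^3/(6k)$ homogeneous linear conditions, so $Q^*$ exists by Lemma~\ref{lem:count}.

The rows in $B$ hold at least $q|B|/m$ points of $S$. By Lemma~\ref{lem:avg} with $N=|B|$, at least $q/(2m)$ columns contain more than $D$ of these points. For such a column $a$, the polynomial $Q^*(a,Y,g_a(Y))$ has degree at most $D$ and vanishes at every $b\in B$ with $(a,b)\in S$. It is therefore zero.

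\paragraph{Passing to an irreducible factor:}
Write $Q^*$ as a non-zero $W(X,Y)$ times at most $d$ irreducible factors that involve $Z$. We have $W(a,Y)\equiv0$ for at most $D\le q/(4m)$ values of $a$. On each of the other columns just found, $g_a$ is a $Z$-root of one of the irreducible factors. So there are an irreducible factor $Q$ involving $Z$, and a set $A$ of columns that meet $S$, with
\[
|A|\ge\frac{q}{4md}=\frac{q}{100m^2}
\qquad\text{and}\qquad
Q(a,Y,g_a(Y))\equiv0\quad\text{for all }a\in A .
\]

\paragraph{Interpolating through $k+1$ rows:}
The columns in $A$ hold at least $q|A|/m$ points of $S$. By Lemma~\ref{lem:avg} with $N=|A|$, at least $q/(2m)\ge k+1$ rows contain more than $|A|/(2m)$ of these points. Fix $k+1$ such rows $b_0,\dots,b_k$. By \eqref{eq:q} we have $|A|/(2m)\ge6d^2D^2$. So Lemma~\ref{lem:dichotomy} shows, for each $i$, that $g_a(b_i)=h_{b_i}(a)$ for all but at most $D$ columns $a\in A$. Define
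\[
P(X,Y)=\sum_{i=0}^k h_{b_i}(X)\prod_{j\ne i}\frac{Y-b_j}{b_i-b_j}.
\]
For all but at most $(k+1)D\le|A|/2$ columns $a\in A$, the polynomials $P(a,Y)$ and $g_a(Y)$ agree at $b_0,\dots,b_k$, and hence are equal. These columns hold at least $\frac{|A|}{2}\cdot\frac qm\ge\frac{q^2}{200m^3}$ points of $S$.
\end{proof}

\section{The low-degree test}\label{sec:ldt}

\paragraph{Setup:}
On each line of $\calL$, fix a polynomial of degree at most $k$ that is closest to $f$. For $1\le i\le r$, let $S_i$ be the set of points where $f$ agrees with the polynomial of the line through that point in direction $i$. The hypothesis of both theorems says that $\sum_i|S_i|\ge\eps rq^2$.

Given $i\ne j$, an invertible linear change of coordinates turns the lines in directions $i$ and $j$ into columns and rows. It preserves total degrees and degrees along lines. Writing $g_a$ and $h_b$ for the column and row polynomials, we then have
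\begin{equation}\label{eq:S}
f(a,b)=g_a(b)=h_b(a)\qquad\text{for all }(a,b)\in S:=S_i\cap S_j .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:explicit}}

Let $N(z)$ be the number of sets $S_i$ that contain the point $z$. Its mean is at least $\eps r\ge2$, so by convexity
\[
\sum_{i\ne j}|S_i\cap S_j|=\sum_{z\in\F^2}N(z)(N(z)-1)\ge\eps r(\eps r-1)q^2\ge\eps^2r^2q^2/2 .
\]
Hence some pair $i\ne j$ has $|S|\ge\eps^2q^2/2$. Put $m=\lceil4/\eps^2\rceil\le5/\eps^2$. Then $|S|\ge2q^2/m$ and $q\ge(10/\eps)^{14}k^2\ge10^9m^7k^2$. By Theorem~\ref{thm:two} and \eqref{eq:S}, a polynomial of total degree at most $2k$ agrees with $f$ on at least a $1/(200m^3)\ge(\eps/10)^6$ fraction of $\F^2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For $\eps$ close to $1$ we use the classical low-error theorem.

\begin{theorem}[Bivariate testing theorem \cite{PS94}]\label{thm:PS}
For $a,b\in\F$, let $g_a(Y)$ and $h_b(X)$ have degree at most $k$. Let $\delta>0$ satisfy $q>2\delta q+2k$, and suppose that $\Pr_{a,b}[g_a(b)\ne h_b(a)]<\delta^2$. Then some $P(X,Y)$ of degree at most $k$ in each variable has $\Pr_{a,b}[P(a,b)\ne g_a(b)]<2\delta^2$.
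\end{theorem}

Fix an integer $c>14$ with $0.999^{\,c-14}\le10^{-14}$. Assume first that $k\ge1$.

\paragraph{The case $\eps\le0.999$:}
Here $\eps^c\le(\eps/10)^{14}$. So the hypotheses of Theorem~\ref{thm:explicit} hold, and it gives agreement at least $(\eps/10)^6\ge\eps^c$.

\paragraph{The case $\eps=1-\eta$ with $0<\eta<0.001$:}
The hypotheses force $r\ge2$ and $q\ge k^2+1$. If $q=2$, every function on $\F^2$ has degree at most $2\le2k$, and we are done. If $q\ge3$, then $2k\le4q/5$. Choose the two largest sets $S_i,S_j$, so that $|S|\ge(1-2\eta)q^2$. By \eqref{eq:S}, Theorem~\ref{thm:PS} applies with $\delta=\sqrt{3\eta}<1/10$. The resulting $P$ agrees with $f$ on at least a $1-8\eta\ge(1-\eta)^9\ge\eps^c$ fraction of $\F^2$.

\paragraph{Degree zero:}
If $k=0$, choose $S$ as before, with density $\sigma\ge\eps^2/2$ in the first case and $\sigma\ge1-2\eta$ in the second. Suppose the value $v$ is taken by $x_v$ of the constants $g_a$, by $y_v$ of the constants $h_b$, and by $f$ at $s_v$ points of $S$. By \eqref{eq:S} we have $s_v\le x_vy_v$, so $\sum_v\sqrt{s_v}\le\sum_v(x_v+y_v)/2=q$. Hence $\sigma q^2=\sum_vs_v\le q\max_v\sqrt{s_v}$. Thus $f$ equals one constant on at least a $\sigma^2\ge\eps^c$ fraction of $\F^2$. \qed

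\end{document}
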